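\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\Nh}{N_{\rm hom}}
\newcommand{\Nd}{N_{\rm dim}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The sharp size of patterns in thick compact sets}
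\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest $n$ for which every compact subset of the line with Newhouse thickness at least $\tau$ contains a homothetic copy of every $n$-point set is asymptotic to $\frac{2\log 4}{e}\frac{\tau}{\log\tau}$. If one also asks, as in a theorem of Yavicoli, for a positive-dimensional set of copies of the same size, then the answer is asymptotically half of this.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Near a density point of a measurable set $E\subset\R$ one can find a homothetic copy $x+\lambda A$, $\lambda>0$, of any finite set $A$. For null sets some other notion of size has to take the place of measure. Hausdorff dimension will not do: Keleti \cite{Kel} found compact sets of dimension one without three-term arithmetic progressions. {\L}aba and Pramanik \cite{LP} recovered such progressions under an additional hypothesis of Fourier decay.

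The thickness of Newhouse \cite{New} controls the gaps of a set at every place and scale, and it forces much larger patterns. The first results concerned the middle-$\eps$ Cantor set $M_\eps$, which has thickness $(1-\eps)/(2\eps)$. Chaika \cite{Cha}, and Broderick, Fishman and Simmons \cite{BFS}, proved that $M_\eps$ contains progressions with $c\eps^{-1}/\log(\eps^{-1})$ terms. Yavicoli \cite{Yav} then used the potential game of \cite{BFS} to treat all compact sets. She proved that a compact set $C$ of thickness $\tau$ contains a homothetic copy of every set $A$ with at most
\begin{equation}\label{eq:yav}
\frac{\log 4}{4e\,(720)^2}\,\frac{\tau}{\log\tau}
\end{equation}
points, and that for some $\lambda>0$ the set of $x$ with $x+\lambda A\subset C$ has positive Hausdorff dimension. Later work has extended this to higher dimensions \cite{FY,How} and has studied the scales at which short patterns occur \cite{STY}; see also the survey \cite{Sur}. In the other direction, a progression in $M_\eps$ has at most $\eps^{-1}+1$ terms (see \cite[Lemma 21]{Sur}), so \eqref{eq:yav} cannot be replaced by more than $2\tau+2$. We know of no better bounds in the literature for large $\tau$.

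In this paper we find the exact asymptotics for both assertions of Yavicoli's theorem, and they turn out to be different. The earlier proofs fix $\lambda$ and intersect the translates $C-\lambda a$, $a\in A$. We show that the freedom to choose $\lambda$ is worth exactly a factor of two.

\subsection{Statement of main result}

The \emph{gaps} of a compact set $C\subset\R$ are the bounded components of $\R\setminus C$. We write $|G|$ for the length of an interval $G$, and $\log$ for the natural logarithm.

\begin{definition}
Remove the gaps $G_1,G_2,\dots$ of $C$ from $\conv(C)$ one at a time, in order of non-increasing length, and let $L_n$ and $R_n$ be the closed intervals adjacent to $G_n$ just after its removal. The \emph{thickness} of $C$ is
\[
\tau(C):=\inf_n\frac{\min\{|L_n|,|R_n|\}}{|G_n|}.
\]
Points have thickness $0$ and non-degenerate intervals have thickness $\infty$.
\end{definition}

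Let $\Nh(\tau)$ be the largest $n$ such that every compact set $C$ with $\tau(C)\ge\tau$ contains a homothetic copy of every set $A\subset\R$ with at most $n$ points. Define $\Nd(\tau)$ in the same way, with the stronger requirement that $\dimH\{x:x+\lambda A\subset C\}>0$ for some $\lambda>0$.

\begin{theorem}\label{thm:main}
As $\tau\to\infty$,
\[
\Nh(\tau)=\frac{2\log4}{e}\,\frac{\tau}{\log\tau+O(\log\log\tau)},\qquad
\Nd(\tau)=\frac{\log4}{e}\,\frac{\tau}{\log\tau+O(\log\log\tau)}.
\]
\end{theorem}

This follows at once from the next two theorems, in which
\[
N_0(\tau):=\frac{\log4}{e}\,\frac{\tau}{\log\tau+2\log\log\tau+6000},\qquad
N_1(\tau):=\frac{\log4}{e}\,\frac{\tau}{\log\tau-90\log\log\tau}.
\]

\begin{theorem}\label{thm:lower}
Let $C\subset\R$ be compact with $\tau(C)\ge\tau\ge e$, and let $A\subset\R$ be finite and non-empty.
\begin{enumerate}[\rm(a)]
\item If $\#A\le 2N_0(\tau)$, then the set of $\lambda>0$ for which $C$ contains a translate of $\lambda A$ has Hausdorff dimension at least $1-1/\log\tau$. In particular it is non-empty.
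\item If $\#A\le N_0(\tau)$, $\lambda>0$ and $\lambda\diam A\le\frac9{10}\diam C$, then
\[
\dimH\{x:x+\lambda A\subset C\}\ge1-1/\log\tau .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
For every sufficiently large $\tau$ there is a positive integer $N\le N_1(\tau)$ for which the following hold.
\begin{enumerate}[\rm(a)]
\item There are $\delta\in(0,1/N)$ and a compact set $C$ with $\tau(C)\ge\tau$ that contains no homothetic copy of the $2N$-point set
\[
\{0,\delta,\dots,(N-1)\delta\}\cup\{1,1+\delta,\dots,1+(N-1)\delta\}.
\]
\item There is a compact set $C$ with $\tau(C)\ge\tau$ in which the number of $N$-term progressions of common difference $\lambda$ is finite, and bounded independently of $\lambda>0$.
\end{enumerate}
\end{theorem}

A few comments are in order.
\begin{enumerate}
\item We have $2\log4/e=1.0199\ldots$. Equivalently, the thickness needed to force all $n$-point patterns is $(\frac{e}{2\log4}+o(1))\,n\log n$.
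\item The bound $N_0(\tau)$ exceeds \eqref{eq:yav} for every $\tau\ge e$. The constants $6000$ and $90$ have not been optimized.
\item By Theorem \ref{thm:upper}(b), no argument that works for a value of $\lambda$ fixed in advance can reach the constant in Theorem \ref{thm:lower}(a).
\item The pattern in Theorem \ref{thm:upper}(a) is symmetric, so allowing $\lambda<0$ does not change the asymptotics.
\end{enumerate}

For Theorem \ref{thm:lower} we view each gap as $\#A$ strips in the $(x,\lambda)$-plane, and escape from all of them by a sequence of maximizations. Escaping from strips by maximizing a function goes back to Bang \cite{Bang}, and our weights are powers of the gap length, as in the potential game \cite{BFS}. The factor $2$ appears when the normals of the strips are put in isotropic position, as in \cite{For}. The number $\log4$ is the packing constant of de Bruijn and Erd\H{o}s \cite{dBE}.

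For Theorem \ref{thm:upper}(a) we regard the two halves of the pattern as two players, each of whom knows only her own position. The set $C$ excludes the pattern as soon as one player guesses certain digits of $\lambda$. We ensure this by combining a hat guessing strategy of Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL} with a sum of squares of digits, in the spirit of Behrend \cite{Beh}. All the proofs are self-contained.

\section{Examples, remarks and generalizations}

\begin{example}
By Theorem \ref{thm:lower}(a), as $\eps\to0$ the set $M_\eps$ contains a homothetic copy of every set with at most $(\frac{\log4}{e}-o(1))\,\eps^{-1}/\log(\eps^{-1})$ points.
\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns the worst pattern in the worst set. It does not answer Chaika's question \cite{Cha} on the longest progression in $M_\eps$. Nor do we determine the coefficient of $\log\log\tau$.
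\end{remark}

The method also applies to the bi-Lipschitz patterns considered in \cite{Yav}.

\begin{corollary}\label{cor:bilip}
Let $C$ be compact with $\conv(C)=[0,1]$ and $\tau(C)\ge\tau$. Let $f_1,\dots,f_n:\R\to\R$ satisfy
\[
c_i|x-y|\le|f_i(x)-f_i(y)|\le Kc_i|x-y|,\qquad c_i\ge c>0,
\]
and suppose that they all map a closed interval $I$ into $[0,1]$. Put $\tau':=\tau\min\{1/K,\,25c|I|\}$. If $\tau'\ge e$ and $n\le N_0(\tau')$, then
\[
\dimH\{t\in I:f_i(t)\in C\text{ for all }i\}\ge1-1/\log\tau'.
\]
\end{corollary}

The proof is given together with that of Theorem \ref{thm:lower}.

\section{Separated families and a maximum principle}

\begin{definition}
A family of non-empty bounded open intervals is \emph{$\tau$-separated} if any two distinct members satisfy
\begin{equation}\label{eq:sep}
\dist(G,G')\ge\tau\min\{|G|,|G'|\}.
\end{equation}
\end{definition}

The intervals $L_n$ and $R_n$ extend from $G_n$ to the nearest components of $\R\setminus C$ that are unbounded or were removed earlier. Hence, if $C$ has more than one point, then $\tau(C)\ge\tau$ if and only if \eqref{eq:sep} holds for any two components of $\R\setminus C$ that are not both unbounded. In that case the gaps form a $\tau$-separated family, and each has length at most $\diam(C)/\tau$.

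For a bounded interval $G$ and $t>0$ put
\[
\psi_t(G):=2\max\big\{0,\min\{t,\tau|G|-t\}\big\}.
\]
Direct integration gives
\begin{equation}\label{eq:log4}
\int_0^\infty\psi_t(G)\,\frac{dt}{t}=\tau|G|\log4 .
\end{equation}

\begin{lemma}\label{lem:pack}
Let $\cG$ be $\tau$-separated, and let $f_t:=\sum_{G\in\cG}\psi_t(G)|G|^{-1}\mathbf 1_G$. Then $\int_If_t\le|I|+6t$ for every compact interval $I$.
\end{lemma}

\begin{proof}
Consider the open intervals of length $\psi_t(G)>0$ concentric with the members $G$. They are disjoint: if $|G|\le|G'|$, the sum of the two radii is at most $(\tau|G|-t)+t\le\dist(G,G')$. So the members with midpoint in $I$ contribute at most $|I|+2t$. At most two other members meet $I$, and each contributes at most $2t$.
\end{proof}

For a $C^1$ function $u$ on $\R^d$ write
\[
\cR u(z;h):=u(z+h)-u(z)-\langle\nabla u(z),h\rangle .
\]
This is linear in $u$, and non-negative if $u$ is convex. We call $z$ a \emph{$\sigma$-contact point} of $u$ if $\cR u(z;h)\le\frac\sigma2|h|^2$ for all $h\in\R^d$. The next lemma is the familiar device of sliding a paraboloid until it touches a graph.

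\begin{lemma}\label{lem:slide}
Let $u,w$ be $C^1$ and let $z$ be a $\sigma$-contact point of $u$. Suppose that $a,b\ge0$ and $\cR w(z;h)\le\frac a2|h|^2+b|h|$ for all $h$. Then, for each $r>0$, the function $u+w$ has a $(\sigma+a+2b/r)$-contact point within distance $r$ of $z$.
\end{lemma}

\begin{proof}
Let $\sigma':=\sigma+a+2b/r$ and $\Psi(h):=\cR(u+w)(z;h)-\frac{\sigma'}2|h|^2$. We have $\Psi(0)=0$ and $\Psi(h)\le b|h|(1-|h|/r)$, so $\Psi$ has a global maximum at some $h_0$ with $|h_0|\le r$. Since $\nabla\Psi(h_0)=0$, for all $h$ we get
\[
0\ge\cR\Psi(h_0;h)=\cR(u+w)(z+h_0;h)-\tfrac{\sigma'}2|h|^2 .\qedhere
\]
\end{proof}

Given a bounded measurable $f\ge0$ on $\R$, let $P[f](y):=\int_0^y\int_0^s f(x)\,dx\,ds$. This is a convex $C^1$ function, and $\cR P[f](y;h)=\int_0^{h}\int_y^{y+s}f(x)\,dx\,ds$.

\begin{proposition}\label{prop:escape}
Let $d\in\{1,2\}$, $\tau\ge e$ and $1\le n\le dN_0(\tau)$. Let $v_1,\dots,v_n\in\R^d$ be unit vectors such that
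\begin{equation}\label{eq:iso}
\sum_{i=1}^n\langle v_i,h\rangle^2=\frac nd|h|^2\quad\text{for all }h\in\R^d.
\end{equation}
Let $\cG_1,\dots,\cG_n$ be $\tau$-separated families whose members have length at most $1/\tau$. Let $B\subset\R^d$ be a closed ball of radius $1/50$, and put
\[
S:=\big\{z\in B:\langle v_i,z\rangle\notin\textstyle\bigcup\cG_i\text{ for all }i\big\}.
\]
Then $\dimH\{\langle v,z\rangle:z\in S\}\ge1-1/\log\tau$ for every unit vector $v$.
\end{proposition}

\begin{proof}
Put $L:=\log\tau$ and $\gamma:=1/\log(2\tau L^2)$. Since $2N_0(\tau)\ge1$, we have $\tau>5000$, $L>8$ and $L\le1/\gamma\le2L$. Give each interval $G$ the weight
\[
W(G):=(\tau|G|)^{-\gamma}\,\tau\log4 .
\]
Suppose that the conclusion fails for $v_0:=v$. Then the compact, possibly empty, set $\{\langle v_0,z\rangle:z\in S\}$ has zero $(1-\gamma)$-dimensional Hausdorff measure. So it is covered by a finite family $\cG_0$ of open intervals of length at most $1/\tau$ with $\sum_{G\in\cG_0}W(G)|G|\le1$. It follows that
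\begin{equation}\label{eq:covered}
\text{for each $z\in B$ there are $0\le i\le n$ and $G\in\cG_i$ with $\langle v_i,z\rangle\in G$.}
\end{equation}

\emph{Step 1: the potentials.} Let $t_0:=1$ and $t_k:=2^{-k}/(100L)$ for $k\ge1$. For $1\le i\le n$ let $f_{i,t}$ be the function of Lemma \ref{lem:pack} for the family $\cG_i$. For $k\ge0$ define
\[
m_k:=\int_{t_{k+1}}^{t_k}\frac{dt}{t^{1+\gamma}},\qquad
w_k(z):=\sum_{i=1}^n\int_{t_{k+1}}^{t_k}P[f_{i,t}](\langle v_i,z\rangle)\,\frac{dt}{t^{1+\gamma}},
\]
and add to $w_0$ the extra term $\sum_{G\in\cG_0}W(G)P[\mathbf 1_G](\langle v_0,z\rangle)$. By Lemma \ref{lem:pack}, $\cR P[f_{i,t}](y;s)\le s^2/2+6t|s|$. Together with \eqref{eq:iso} this gives, for all $z$ and $h$,
\[
\cR w_k(z;h)\le\frac{nm_k}{2d}|h|^2+b_k|h|,
\]
where $b_k:=6nt_km_k$ for $k\ge1$, and $b_0:=8n\ge 6n\int_0^1t^{-\gamma}dt+1$.

\emph{Step 2: the contact points.} The center of $B$ is a $0$-contact point of the zero function. Starting there, apply Lemma \ref{lem:slide} to $w_0,w_1,\dots$ in turn, with $r_0:=1/100$ and $r_k:=Lt_k$ for $k\ge1$. We obtain $\sigma_k$-contact points $z_k$ of $u_k:=w_0+\dots+w_k$. Since $\sum_{j\le k}m_j\le t_{k+1}^{-\gamma}/\gamma$, $d\le2$ and $1/\gamma\le 2L$,
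\begin{equation}\label{eq:sigma}
\sigma_k\le1600n+\Big(\frac nd+\frac{12n}L\Big)\sum_{j=0}^km_j
\le\frac nd\,t_{k+1}^{-\gamma}\Big(\frac1\gamma+3248\Big).
\end{equation}
As $\sum_kr_k=1/50$, the points $z_k$ converge to some $z\in B$, and $|z-z_k|\le2Lt_{k+1}$.

\emph{Step 3: the limit point.} Take $i$ and $G$ as in \eqref{eq:covered} for this $z$, and put $g:=|G|$. Since $g/L^2<t_1$, there is $k\ge0$ such that $T:=t_{k+1}$ satisfies $g/(2L^2)<T\le g/L^2$. Then $y:=\langle v_i,z_k\rangle$ lies within $2g/L$ of $G$.

The function $u_k$ is the sum of a convex function and $W'P[\mathbf 1_G](\langle v_i,\cdot\rangle)$, where $W'=W(G)$ if $i=0$, while for $i\ge1$, by \eqref{eq:log4} and $\tau g\le1$,
\[
W'=\frac1g\int_T^1\psi_t(G)\frac{dt}{t^{1+\gamma}}
\ge\frac{(\tau g)^{-\gamma}}{g}\,(\tau g\log4-2T)\ge\Big(1-\frac1L\Big)W(G).
\]
Using the contact inequality with $h=sv_i$, we get
\[
W'\,\cR P[\mathbf 1_G](y;s)\le\sigma_ks^2/2\quad\text{for all }s\in\R .
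\]
If $y\in G$, a small $s$ gives $W'\le\sigma_k$. Otherwise take $s$ pointing towards $G$, with $|s|=g+2\dist(y,G)$. Then $\cR P[\mathbf 1_G](y;s)=g|s|/2$, so $W'\le\sigma_k|s|/g$. In both cases $W'\le(1+4/L)\sigma_k$.

Now $(\tau g/T)^\gamma\le(2\tau L^2)^\gamma=e$ and $(1+4/L)/(1-1/L)\le1+6/L$. Hence \eqref{eq:sigma} yields
\[
\tau\log4\le\frac{en}d\Big(1+\frac6L\Big)\Big(\frac1\gamma+3248\Big)
\le\frac{en}d\Big(\frac1\gamma+5696\Big)<\frac{en}{d}\,(L+2\log L+6000).
\]
This contradicts $n\le dN_0(\tau)$.
\end{proof}

\section{Traps and a guessing game}

This section provides the tools for Theorem \ref{thm:upper}. We write $\|u\|$ for the distance from $u$ to $\Z$, and $\{u\}$ for the fractional part of $u$.

\subsection{Traps}

\begin{definition}
Let $\tau\ge1$. An \emph{$(N,\tau)$-trap} is a pair $(U,J)$ of non-empty open subsets of $\R$, both invariant under integer translations, such that:
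\begin{enumerate}[(i)]
\item the components of $U$ form a $\tau$-separated family that is finite modulo $1$, and one of the longest components has the form $(-\rho,\rho)$;
\item for all $y\in\R$ and $\alpha\in J$, one of the points $y,y+\alpha,\dots,y+(N-1)\alpha$ is in $U$.
\end{enumerate}
\end{definition}

Note that (i) forces $\rho\le1/4$.

\begin{theorem}\label{thm:trap}
For all large $\tau$ there is an $(N,\tau+1)$-trap with $N\le N_1(\tau)$.
\end{theorem}

The proof is independent of the rest of the paper and is given in Appendix \ref{app}.

We will remove rescaled copies of $U$ at a sequence of scales, with a scaling factor that depends on the position. A function on $\R$ has \emph{resolution} $m$ if it is constant on each interval $[i/m,(i+1)/m)$, $i\in\Z$. A \emph{dyadic step function} is a bounded function that has resolution $2^j$ for some integer $j\ge0$.

\begin{lemma}\label{lem:build}
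Let $(U,J)$ be an $(N,\tau+1)$-trap. There is a power of two $Z\ge2$ with the following property. Let $D\ge2$ be an integer, and let $\Xi_t:\R\to[Z^t,2Z^t]$, $t=1,2,\dots$, be functions such that
\begin{enumerate}[\rm(i)]
\item $\Xi_t\equiv Z^t$ whenever $D$ divides $t$;
\item each non-constant $\Xi_t$ has resolution $Z^s$ for some positive multiple $s<t$ of $D$.
\end{enumerate}
Then there is a compact set $C\subset[\frac14,\frac34]$ with $\tau(C)\ge\tau$ such that $y\,\Xi_t(y)\notin U$ for all $y\in C$ and $t\ge1$.
\end{lemma}

\begin{proof}
Let $g$ be the least length of a component of $U$, and take $Z\ge16(\tau+1)/g$. The set $E:=[0,1]\setminus U$ is a finite union of closed intervals of length at least $g$.

We construct nested sets $C_t$, each a finite union of disjoint closed intervals of length at least $gZ^{-t}/2$, with $y\,\Xi_t(y)\notin U$ on $C_t$ for $t\ge1$. Let $C_0:=[\frac14,\frac34]$, and let $I$ be a component of $C_{t-1}$. If $s<t$ is a positive multiple of $D$, then $I$ misses $Z^{-s}\Z$, because $\Z\subset U$. So $\Xi_t$ has a constant value $\xi$ on $I$. To form $C_t$, replace each such $I$ by the union of the sets $(k+E)/\xi$ over all integers $k$ with $[k,k+1]/\xi\subset I$. There are at least two such $k$. Let $C:=\bigcap_tC_t$.

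At stage $t$, each component of $\R\setminus C_{t-1}$ grows by at most $2Z^{-t}$ at each end, and no two of them merge. The new gaps in $I$ are components of $U/\xi$, so they have length at least $gZ^{-t}/2$. The two extreme points of $C_t\cap I$ are endpoints of longest components of $U/\xi$, which are not among the new gaps. Therefore each new gap $G$ in $I$ is at distance at least $(\tau+1)|G|$ from these two points.

Take two components of $\R\setminus C$, not both unbounded, and let $t$ be the first stage at which both are present. By the previous paragraph, at that stage one of them is a new gap $G$ at distance at least $(\tau+1)|G|$ from the other. (If both are new and lie in the same $I$, let $G$ be the shorter.) Afterwards each endpoint moves by at most $4Z^{-t-1}\le\eps|G|$ in total, where $\eps:=1/(2\tau+2)$. So the final distance is at least $(\tau+1-2\eps)|G|=\tau(1+2\eps)|G|$, and the final length of $G$ is at most $(1+2\eps)|G|$. This proves \eqref{eq:sep}, and so $\tau(C)\ge\tau$.
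\end{proof}

\subsection{The guessing game}

Fix a non-empty open set $J$ invariant under integer translations. Choose a power of two $R\ge2$ and $r_0\in\Z_R:=\Z/R\Z$ such that
\begin{equation}\label{eq:J}
\|u-r_0/R\|<2/R\quad\Longrightarrow\quad u\in J .
\end{equation}
For a pair of reals $(y,y')$ we always write $\lambda:=y'-y$. A function $\xi$ \emph{catches} the pair if
\[
\lambda\,\xi(y)\in J\quad\text{or}\quad\lambda\,\xi(y')\in J .
\]
We want to catch all pairs in a long range of distances with few functions. We start with the strategy of \cite{BHKL} for complete bipartite graphs, and include its short proof.

\begin{lemma}\label{lem:hats}
There are disjoint finite sets $V,V'$ and functions $g_i:\Z_R^{V\cup V'}\to\Z_R$, $i\in V\cup V'$, with the following properties. For $i\in V$, $g_i(c)$ depends only on $c|_{V'}$. For $i\in V'$, $g_i(c)$ depends only on $c|_V$. For every $c$ there is $i$ with $g_i(c)=c_i$.
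\end{lemma}

\begin{proof}
Let $V':=\{1,\dots,R\}$, and let $V$ be the set of all maps $\Z_R^{V'}\to\Z_R$. For $i\in V$ put $g_i(c):=i(c|_{V'})$. Given $c|_V$, consider those $w\in\Z_R^{V'}$ for which $i(w)\ne c_i$ for all $i\in V$. There are fewer than $R$ of them, since any $R$ distinct vectors are mapped onto $\Z_R$ by some $i$. Include them in a list $w^1,\dots,w^R$ depending only on $c|_V$, and put $g_j(c):=w^j_j$ for $j\in V'$. If $g_i(c)\neq c_i$ for all $i\in V$, then $c|_{V'}=w^j$ for some $j$, and so $g_j(c)=c_j$.
\end{proof}

\begin{lemma}\label{lem:steer}
For each $\eps\in(0,\frac12]$ there is a finite set $\cK_\eps$ of maps $k:\Z_R\to[0,\infty)$ such that, whenever $\|u\|\ge\eps$, some $k\in\cK_\eps$ satisfies $\|k(r)u-r/R\|<1/R$ for all $r\in\Z_R$.
\end{lemma}

\begin{proof}
The compact set $Y:=\{\alpha\in\R/\Z:\|R!\,\alpha\|\ge\eps\}$ has no element of order at most $R$. So for each $\alpha\in Y$ there are integers $n_r\ge0$ with $\|n_r\alpha-r/R\|<1/R$ for all $r$. The same integers work in a neighborhood of $\alpha$, so finitely many choices $(n_r)$ suffice for all of $Y$. Put $k(r):=n_r/R!$, and use $\alpha=u/R!$.
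\end{proof}

\begin{lemma}\label{lem:onefreq}
For each $\eps\in(0,\frac12]$ there is a positive integer $T=T_\eps$ with the following property. Let $f>0$, and let $F_1,\dots,F_T$ be any powers of two exceeding a bound that depends only on $f$, $\eps$ and $J$. Then there are dyadic step functions $\xi_i:\R\to[F_i,2F_i]$, $1\le i\le T$, such that every pair with $\|f\lambda\|\ge\eps$ is caught by one of them.
\end{lemma}

\begin{proof}
Let $T:=\#\cK_\eps\cdot\#(V\cup V')$, and divide the numbers $F_i$ into groups, one for each $k\in\cK_\eps$. Index the group of $k$ by $V\cup V'$. Define $c(y)\in\Z_R^{V\cup V'}$ by $c_i(y):=\lfloor RF_iy\rfloor \bmod R$, so that
\begin{equation}\label{eq:digit}
\Big\|F_i\lambda-\frac{c_i(y')-c_i(y)}R\Big\|<\frac1R .
\end{equation}
Put
\[
\xi_i(y):=\begin{cases}
F_i+f\,k\big(r_0-g_i(c(y))+c_i(y)\big),&i\in V,\\
F_i+f\,k\big(r_0-c_i(y)+g_i(c(y))\big),&i\in V'.
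\end{cases}
\]
These are dyadic step functions, with values in $[F_i,2F_i]$ if the $F_i$ are large.

Let $\|f\lambda\|\ge\eps$, and use the group of the map $k$ that Lemma \ref{lem:steer} gives for $u=f\lambda$. Apply Lemma \ref{lem:hats} to the vector that agrees with $c(y')$ on $V$ and with $c(y)$ on $V'$. Either $g_i(c(y))=c_i(y')$ for some $i\in V$, or $g_i(c(y'))=c_i(y)$ for some $i\in V'$. Put $\tilde y:=y$ in the first case and $\tilde y:=y'$ in the second. In both cases
\[
\lambda\,\xi_i(\tilde y)=F_i\lambda+k\big(r_0-c_i(y')+c_i(y)\big)f\lambda .
\]
By \eqref{eq:digit}, the choice of $k$ and \eqref{eq:J}, this number is in $J$.
\end{proof}

Applied scale by scale, this lemma would need too many functions, because Lemma \ref{lem:build} allows only one function for each factor $Z$ in scale. The next proposition stays within that allowance.

\begin{proposition}\label{prop:guess}
Let $\rho>0$ and let $Z\ge2$ be a power of two. There exist integers $p,D\ge2$, a finite set $\cT$ of positive integers that are pairwise incongruent modulo $pD$ and not divisible by $D$, and dyadic step functions $\xi_t:\R\to[Z^t,2Z^t]$, $t\in\cT$, such that the following holds with $Q:=Z^D$. If
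\begin{equation}\label{eq:pair}
\tfrac12Q^{-p}<\lambda\le\tfrac12\qquad\text{and}\qquad\|Q^sy\|\ge\rho\quad(0\le s<p),
\end{equation}
then $(y,y')$ is caught by some $\xi_t$.
\end{proposition}

\begin{proof}
Define, in this order,
\[
\kappa:=3\log_2Z\cdot\#\cK_{1/16}\cdot(1+T_{1/R}),\quad p:=\kappa+1,\quad
\eps:=\min\Big\{\rho,\frac1{8p}\Big\},\quad D:=p(T_\eps+1).
\]
Let $\Omega$ be the set of powers of two in $[1,Q^2]$, so that $\#\Omega\le3D\log_2Z$. For $\omega\in\Omega$ consider the non-negative dyadic step function
\[
\zeta_\omega(y):=\sum_{s=0}^{p-1}Q^s\big\lfloor\omega\{Q^sy\}\big\rfloor .
\]
We use functions of three kinds.
\begin{enumerate}
\item For each $0\le s<p$, the $T_\eps$ functions of Lemma \ref{lem:onefreq} with $f=Q^s$.
\item For each $\omega\in\Omega$ and $k\in\cK_{1/16}$, the function $F_{\omega,k}+k(r_0)\zeta_\omega$, where $F_{\omega,k}$ is a large power of $Z$.
\item For each such $\omega$ and $k$, the $T_{1/R}$ functions of Lemma \ref{lem:onefreq} with $f=F_{\omega,k}$ and with $1/R$ in place of $\eps$.
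\end{enumerate}
Their number is at most $pT_\eps+\kappa D=p(D-1)$, which is the number of classes modulo $pD$ not divisible by $D$. Assign a different class to each function. Then, in the order (1), (2), (3), take the number $F$ belonging to each function to be $Z^t$, with $t$ in the assigned class and as large as required.

Let $(y,y')$ satisfy \eqref{eq:pair}, and let $\Lambda_s\in(-\frac12,\frac12]$ be congruent to $Q^s\lambda$ modulo $1$. If no function of the first kind catches the pair, then $|\Lambda_s|<\eps$ for all $0\le s<p$. Since $\|Q^sy\|\ge\rho\ge\eps$, it follows that
\begin{equation}\label{eq:nocarry}
\{Q^sy'\}=\{Q^sy\}+\Lambda_s .
\end{equation}
For some $0\le s<p$ we have $1/(2Q)<Q^s\lambda\le1/2$. Thus $1/(4Q^2)<\sum_s\Lambda_s^2\le1/64$, and there is $\omega\in\Omega$ with $\frac14<\omega\sum_s\Lambda_s^2\le\frac12$. Modulo $1$,
\[
\lambda\zeta_\omega(y')-\lambda\zeta_\omega(y)\equiv
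\sum_{s=0}^{p-1}\Lambda_s\Big(\big\lfloor\omega\{Q^sy'\}\big\rfloor-\big\lfloor\omega\{Q^sy\}\big\rfloor\Big).
\]
By \eqref{eq:nocarry}, the right-hand side differs from $\omega\sum_s\Lambda_s^2$ by at most $\sum_s|\Lambda_s|\le1/8$, so it lies in $[\frac18,\frac58]$. Hence $\|\lambda\zeta_\omega(\tilde y)\|\ge1/16$ for some $\tilde y\in\{y,y'\}$. Lemma \ref{lem:steer} gives $k\in\cK_{1/16}$ with
\[
\|k(r_0)\lambda\zeta_\omega(\tilde y)-r_0/R\|<1/R .
\]
If $\|F_{\omega,k}\lambda\|<1/R$, then $F_{\omega,k}+k(r_0)\zeta_\omega$ catches the pair, by \eqref{eq:J}. Otherwise a function of the third kind does.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{thm:lower}}

We need a normalization of the pattern and a good starting point. The first lemma is the planar case of the radial isotropic position \cite{For}.

\begin{lemma}\label{lem:iso}
Every set of $n\ge2$ reals has a homothetic copy $\{a_1,\dots,a_n\}$ such that the vectors $v_i:=(1,a_i)/\sqrt{1+a_i^2}$ satisfy \eqref{eq:iso} with $d=2$.
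\end{lemma}

\begin{proof}
For $n=2$ take $\{-1,1\}$. For $n\ge3$, and any set $\{a_1,\dots,a_n\}$, consider
\[
\Phi(p,q):=\sum_{i=1}^n\log\frac{(a_i-p)^2+q^2}{q},\qquad p\in\R,\ q>0 .
\]
The $i$-th term is at least $\log\max\{q,2|a_i-p|\}$, so $\Phi\to\infty$ as $|p|+q\to\infty$. If $\Delta$ is the least distance between the $a_i$, then $\Phi\ge\log q+(n-1)\log(\Delta^2/(4q))$, which tends to $\infty$ as $q\to0$. So $\Phi$ has a minimum point $(p,q)$. After replacing $a_i$ by $(a_i-p)/q$, this point is $(0,1)$. The equations $\nabla\Phi(0,1)=0$ read
\[
\sum_i\frac{a_i}{1+a_i^2}=0,\qquad\sum_i\frac1{1+a_i^2}=\frac n2,
\]
and these are equivalent to \eqref{eq:iso}.
\end{proof}

\begin{lemma}\label{lem:start}
If $\tau(C)\ge\tau\ge5$, there is an interior point $x_0$ of $\conv(C)$ such that $\dist(x_0,G)\ge\tau|G|/25$ for every gap $G$ of $C$.
\end{lemma}

\begin{proof}
We construct closed intervals $I_0:=\conv(C),I_1,\dots$ such that $|I_{k+1}|=|I_k|/5$, $I_{k+1}$ lies in the middle three fifths of $I_k$, and every gap meeting $I_k$ has $\tau|G|\le|I_k|$. Given $I_k$, rescale it to $[0,5]$. If $[1,2]$ meets no gap with $\tau|G|>1$, let $I_{k+1}:=[1,2]$. Otherwise it meets such a gap $G$, with $|G|\le5/\tau\le1$. The right endpoint $p$ of $G$ lies in $(1,3)$, and by \eqref{eq:sep} we may take $I_{k+1}:=[p,p+1]$.

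Let $x_0$ be the common point of the $I_k$. For a gap $G$, choose $k\ge1$ with $|I_k|<\tau|G|\le5|I_k|$. Then $G$ misses $I_k$, so $\dist(x_0,G)\ge|I_k|/5\ge\tau|G|/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $A=\{a_1,\dots,a_n\}$, and let $\cG$ be the family of gaps of $C$. Both statements are invariant under homotheties of $A$ and of $C$.

(a) We may assume that $n\ge2$, so that $\tau>5$, and that $A$ is as in Lemma \ref{lem:iso}. With $c_i:=\sqrt{1+a_i^2}$ and $z=(x,\lambda)$ we have $x+\lambda a_i=c_i\langle v_i,z\rangle$. Translate $C$ so that $x_0=0$ in Lemma \ref{lem:start}, and dilate it so that $\conv(C)$ contains $[-c_i/25,c_i/25]$ for all $i$. Let $\cG_i$ consist of those intervals $G/c_i$, $G\in\cG$, that have length at most $1/\tau$. The longer ones are at distance more than $1/25$ from $0$.

Apply Proposition \ref{prop:escape} with $d=2$, $v=(0,1)$, and $B$ the disc of radius $1/50$ centered at $(0,1/50)$. If $z=(x,\lambda)\in S$, then $\lambda\ge0$ and $|z|\le1/25$. So each $x+\lambda a_i$ lies in $\conv(C)$ and in no gap, that is, $x+\lambda A\subset C$. Discarding $\lambda=0$ does not affect the dimension.

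(b) We may assume that $\conv(C)=[0,1]$ and $\lambda A\subset[0,\frac9{10}]$. Apply Proposition \ref{prop:escape} with $d=1$, $v=v_i=1$, $B=[0,\frac1{25}]$ and $\cG_i=\{G-\lambda a_i:G\in\cG\}$. Every $x\in S$ satisfies $x+\lambda A\subset C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bilip}]
The preimages under $f_i$ of the gaps of $C$ form a $(\tau/K)$-separated family of intervals of length at most $1/(c\tau)$. Rescale the domain so that $I$ has length $1/25$. The families are then $\tau'$-separated, with members of length at most $1/\tau'$, and Proposition \ref{prop:escape} applies with $d=1$ and $B=I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Take the trap $(U,J)$ of Theorem \ref{thm:trap}, with its numbers $N$ and $\rho$, and take $Z$ from Lemma \ref{lem:build}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(a)]
Let $p,D,Q,\cT$ and $\xi_t$ be given by Proposition \ref{prop:guess}, and put $X:=Q^p=Z^{pD}$. Choose $m\ge1$ such that all the $\xi_t$ have resolution $X^m$. Then choose an integer $l>m$ with $NX^{m-l}\le\rho$, and put $\delta:=X^{-l}$. For $t\in\cT$ and integers $n\ge0$ define
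\[
\Xi_{t+(n+l)pD}(y):=X^{n+l}\,\xi_t(X^ny).
\]
These indices are all different and none is divisible by $D$. The displayed function has resolution $X^{n+m}$. For every other index $t$ put $\Xi_t\equiv Z^t$. The hypotheses of Lemma \ref{lem:build} hold, and we let $C$ be the resulting set. By condition (i) of that lemma and $C\subset[\frac14,\frac34]$,
\begin{equation}\label{eq:away}
\|Q^sy\|\ge\rho\quad\text{for all $y\in C$ and all integers $s\ge0$}.
\end{equation}

Suppose that $C$ contains the points $y+b\delta\lambda$ and $y'+b\delta\lambda$ for all $0\le b<N$, where $\lambda=y'-y>0$. Then $\lambda\le1/2$, so there is $n\ge0$ with $1/(2X)<X^n\lambda\le1/2$. By \eqref{eq:away}, the pair $(X^ny,X^ny')$ satisfies \eqref{eq:pair}. Hence there are $t\in\cT$ and $\tilde y\in\{y,y'\}$ with
\[
\alpha:=X^n\lambda\,\xi_t(X^n\tilde y)\in J .
\]
We have $N\delta\lambda<\rho X^{-n-m}$, and $\|X^{n+m}\tilde y\|\ge\rho$ by \eqref{eq:away}. Therefore $\Xi_{t+(n+l)pD}$ takes the same value $\xi=X^{n+l}\xi_t(X^n\tilde y)$ at all the points $\tilde y+b\delta\lambda$, $0\le b<N$. As these points are in $C$, none of the numbers
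\[
\xi\cdot(\tilde y+b\delta\lambda)=\xi\tilde y+b\alpha,\qquad0\le b<N,
\]
is in $U$. This contradicts the definition of a trap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(b)]
Let $h_1,h_2,\dots$ enumerate the $1$-periodic dyadic step functions with non-negative rational values. Choose odd integers $1<t_1<t_2<\cdots$ so large that $h_j\le Z^{t_j}$ and $h_j$ has resolution $Z^{t_j-1}$. Put $\Xi_{t_j}:=Z^{t_j}+h_j$, and $\Xi_t\equiv Z^t$ for all other $t$. Let $C$ be given by Lemma \ref{lem:build} with $D=2$, and let $R$ and $r_0$ be as in \eqref{eq:J}.

Suppose that $C$ contains $2NR$ progressions with $N$ terms and the same difference $\lambda>0$. Each of them meets at most $2N-2$ others, so we can select pairwise disjoint ones $A_1,\dots,A_R$. For some $j$, the function $h_j$ is constant on each $A_r$, with a value $k_r$ such that $|k_r\lambda-r/R|<1/R$. Choose $r$ with $\|Z^{t_j}\lambda+(r-r_0)/R\|<1/R$, and put $\xi:=Z^{t_j}+k_r$. Then $\xi\lambda\in J$ by \eqref{eq:J}. So $\xi A_r$ is an $N$-term progression with difference in $J$ that misses $U$, which is impossible.
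\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:trap}}\label{app}

We first cover the line with few separated families, and then join these into one.

\begin{proposition}\label{prop:cover}
For all large $\tau$ there are $\tau$-separated families $\cU_0,\dots,\cU_{N-1}$, each invariant under integer translations and finite modulo $1$, which together cover $\R$, with
\[
N\le\frac{\log4}e\,\frac{\tau}{\log\tau-85\log\log\tau}.
\]
\end{proposition}

\begin{proof}
All estimates below are for large $\tau$. Put $L:=\log\tau$ and
\begin{gather*}
q:=\lceil12\log_2L\rceil,\qquad Q:=2^q,\qquad\eta:=Q^{-1/2},\qquad M:=\Big\lfloor\frac{\log_2\tau}q\Big\rfloor-3,\\
\sigma:=\frac1{e(M-2)},\qquad N:=\Big\lceil\frac{2\tau}{eq(M-3)}\Big\rceil .
\end{gather*}
Then $L^{12}\le Q<2L^{12}$, $Q^{M+3}\le\tau$, $M\le L$, $qM\le2L$, and $M\to\infty$ with $\tau$. Since $q(M-3)\ge\log_2\tau-7q$, the number $N$ satisfies the stated bound.

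\emph{Step 1: a schedule.} Let $x_k:=0$ for $k\le0$. For $k\ge1$, as long as $x_{k-1}<1$, define
\[
\pi_k:=\prod_{j=1}^{M-1}(1-x_{k-j}),\qquad x_k:=\min\Big\{1,\frac{\lceil Q\sigma/\pi_k\rceil}Q\Big\}.
\]
(Up to rounding, this is a linear delay recursion, and $1/e$ arises as its classical oscillation threshold; see \cite{EZ}.) By induction, $\pi_k$ is non-increasing and $x_k$ is non-decreasing. If $k\ge1$ and $x_k<1$, then, since $e^u\ge eu$,
\[
x_k\ge\sigma/\pi_k\ge\sigma e^{(M-1)x_{k-M}}\ge\sigma e(M-1)x_{k-M}\ge(1+1/M)\,x_{k-M}.
\]
As $x_1\ge\sigma$, the process reaches $x_K=1$ for some $K=O(M^2\log M)$, so $K\le M^3$. Also,
\begin{equation}\label{eq:demand}
x_k\pi_k\le\sigma+1/Q\qquad(1\le k\le K).
\end{equation}

\emph{Step 2: targets.} A \emph{$k$-cell} is an interval $[iQ^{-k},(i+1)Q^{-k}]$ with $i\in\Z$. We define sets $S_k$, each a union of $(k+M+1)$-cells. Let $S_k:=\R$ for $k\le0$. For $1\le k\le K$, divide each $(k+M)$-cell of $S_{k-1}$ into its $Q$ subcells. Call the first $x_kQ$ of them \emph{$k$-targets}, and keep the others for $S_k$. Since $S_K=\emptyset$, the targets cover $\R$.

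If a $(k+1)$-cell $P$ contains a $k$-target, then it is a cell of $S_{k-M}$, and the $k$-targets in $P$ have total length $x_k\pi_k|P|$.

\emph{Step 3: sites.} For $1\le j\le Kq$ let $D_j$ be the set of odd multiples $y$ of $2^{-j}$ such that $\|2^iy\|\ge\eta$ for all $1\le i<j$. For each $i$, the number $2^iy$ is uniformly distributed over the odd multiples of $2^{i-j}$ modulo $1$, so the condition fails for a proportion at most $4\eta$ of the $y$. Since $Kq\eta\le2L^{-3}$, the $1$-periodic set $D_j$ has at least $(1-8L^{-3})2^{j-1}$ points in $[0,1)$. For distinct $y\in D_i$ and $y'\in D_j$ with $i\le j$, we have
\begin{equation}\label{eq:sites}
|y-y'|\ge\max\{2^{-j},\eta2^{-i}\}.
\end{equation}

Choose $\theta_0,\dots,\theta_{N-1}$ independently and uniformly in $[0,1]$. Call the points of $\theta_b+D_j$ the \emph{sites} of color $b$ and level $j$. Suppose that
\begin{equation}\label{eq:range}
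1\le k\le K,\qquad(k-1)q<j\le kq,\qquad P\text{ is a $(k+1)$-cell}.
\end{equation}
Then $Q^{-2}<2^j|P|\le Q^{-1}$, so $P$ contains at most one site of level $j$ of each color. The number of sites of level $j$ in $P$ is therefore binomial, with mean at least $(1-8L^{-3})N2^{j-1}|P|\ge\tau^{1/2}$. By Chernoff's inequality, it is less than $(1-9L^{-3})N2^{j-1}|P|$ with probability at most $\exp(-\frac12L^{-6}\tau^{1/2})$. Modulo $1$ there are at most $KqQ^{K+1}=\exp(O(L^3))$ pairs $(j,P)$. So we can fix the $\theta_b$ in such a way that no site is an endpoint of a cell, and that $P$ contains at least $(1-9L^{-3})N2^{j-1}|P|$ sites of level $j$ whenever \eqref{eq:range} holds.

\emph{Step 4: covering the targets.} Each site of level $j$ supplies one open interval of length $(1-4\eta)2^{-j}/\tau$, whose position we are free to choose. Fix $k$ and a $(k+1)$-cell $P$. The sites in $P$ with $(k-1)q<j\le kq$ supply a total length of at least
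\[
(1-9L^{-3})(1-4\eta)\frac{qN}{2\tau}|P|\ge\frac{1-10L^{-3}}{e(M-3)}|P|>\Big(1+\frac1Q\Big)\Big(\sigma+\frac1Q\Big)|P|.
\]
Each of these intervals has length at most $Q^{1-k}/\tau\le Q^{-k-M-2}$, which is $1/Q$ times the length of a $k$-target. Take the $k$-targets $T\subset P$ one at a time, and give $T$ unused intervals until their total length first exceeds $|T|$. This uses a length of at most $(1+1/Q)|T|$, so by \eqref{eq:demand} the supply does not run out. Place the intervals given to $T$ so that they cover $T$ and each of them meets $T$.

Do this $1$-periodically for all $k$ and $P$, and let $\cU_b$ consist of the placed intervals of color $b$. These families cover $\R$, and each site is used at most once.

An interval supplied by a site of level $j$ lies within $|P|+2^{-j}/\tau\le2\eta^22^{-j}$ of that site. Take two sites $y,y'$ of the same color, with levels $i\le j$. By \eqref{eq:sites}, the distance between their intervals is at least
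\[
|y-y'|-4\eta^22^{-i}\ge(1-4\eta)|y-y'|\ge(1-4\eta)2^{-j}.
\]
This is $\tau$ times the length of the shorter interval, so $\cU_b$ is $\tau$-separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Apply Proposition \ref{prop:cover} with $\tau':=\tau+1$ in place of $\tau$. For large $\tau$ we get $N\le N_1(\tau)$. We may assume that no family is empty.

Put $\eps:=1/(2\tau'+2)$. Contract all the families by the same large integer factor, so that each $\cU_b$ has a longest member inside $(0,\eps)$ and another inside $(1-\eps,1)$. Let $I_b$ be the closed interval between these two members, let $E_b:=I_b\setminus\bigcup\cU_b$, and define the $N$-periodic open set
\[
U':=\R\setminus\bigcup_{k\in\Z}\big(k+E_{k\bmod N}\big).
\]
There is one component of $U'$ around each integer. These components have length less than $2\eps$ and are more than $1-2\eps=2\tau'\eps$ apart. Every other component is an integer translate of some $G\in\cU_b$ with $G\subset I_b$, and such a $G$ is at distance at least $\tau'|G|$ from both ends of $I_b$. So the components of $U'$ form a $\tau'$-separated family.

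For any $y\in\R$, the numbers $y,y+1,\dots,y+N-1$ have the same fractional part, and their integer parts run through all residues modulo $N$. Since $\bigcap_bE_b=\emptyset$, one of these numbers is in $U'$.

Let $U$ be a translate of $U'/N$ in which a longest component is centered at $0$. Let $J$ be the set of all $\alpha$ such that $\{y,y+\alpha,\dots,y+(N-1)\alpha\}$ meets $U$ for every $y$. Then $J$ is invariant under integer translations and contains $1/N$. It is open because $U$ is open and $\R/\Z$ is compact. Thus $(U,J)$ is an $(N,\tau+1)$-trap.
\end{proof}

\end{document}
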